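# A short proof of uniqueness for Kähler–Ricci flows coming out of cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Longteng Chen proved that a complete Kähler–Ricci flow coming out of the asymptotic cone of a gradient Kähler–Ricci expander is the self-similar flow, under curvature, symmetry and $\partial\bar\partial$-exactness assumptions. We give a proof of about one page. It uses the Omori–Yau maximum principle and the removable singularity theorem for harmonic functions. The symmetry assumption, the exactness assumption and the bounds on the full curvature tensor are not needed, and neither flow has to be a soliton.

## 1. Introduction

Manifolds are connected, and $n$ denotes the complex dimension. For a Kähler form $\omega=i\,g_{j\bar k}\,dz^j\wedge d\bar z^k$ we write
$$\rho(\omega)=-i\partial\bar\partial\log\det(g_{j\bar k}),\qquad R(\omega)=\operatorname{tr}_\omega\rho(\omega)$$
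for the Ricci form and the scalar curvature. A *Kähler–Ricci flow* is a smooth family of Kähler forms with $\partial_t\omega=-\rho(\omega)$, or equivalently $\partial_tg=-\operatorname{Ric}(g)$.

### 1.1. Chen's theorem

Let $(M,g,X)$ be an *asymptotically conical gradient Kähler–Ricci expander*. This means that $(M,J,g)$ is a complete Kähler manifold with $n\ge2$, that $X$ is a real holomorphic gradient vector field, and that, for a fixed $p\in M$,
$$\tfrac12\mathcal L_Xg=\operatorname{Ric}(g)+g,\qquad \sup_M|\nabla^k\operatorname{Rm}(g)|\,d_g(p,\cdot)^{2+k}<\infty\quad(k\ge0).$$
Let $\Phi_t$ be the flow of $X$ at time $-\frac12\log t$. Then $g(t)=t\Phi_t^*g$ is a Kähler–Ricci flow, whose Kähler form we denote by $\omega(t)$.

Conlon, Deruelle and Sun [CDS, Theorem A] associate to the expander its asymptotic Kähler cone $(C,g_0)$, with apex $o$, and a holomorphic resolution $\pi:M\to C$. The map $\pi$ is a biholomorphism outside the analytic set $E=\pi^{-1}(o)$, and $\pi_*g(t)\to g_0$ locally smoothly on $C\setminus\{o\}$ as $t\to0^+$. The main theorem of [Ch] is stated in this setting.

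**Theorem A (L. Chen).** *Let $\omega_\varphi(t)=\omega(t)+i\partial\bar\partial\varphi(t)$, with $\varphi\in C^\infty(M\times(0,T))$, be a complete Kähler–Ricci flow with metrics $g_\varphi(t)$. Assume that:*

1. *$\pi_*g_\varphi(t)\to g_0$ locally smoothly on $C\setminus\{o\}$ as $t\to0^+$;*
2. *$|\operatorname{Ric}(g_\varphi(t))|_{g_\varphi(t)}\le A/t$ on $M\times(0,T)$ for some constant $A$;*
3. *$|\operatorname{Rm}(g_\varphi(t))|_{g_\varphi(t)}$ is bounded on $M\times I$ for every compact interval $I\subset(0,T)$;*
4. *$JX$ is a Killing field of $g_\varphi(t_0)$ for some $t_0\in(0,T)$.*

*Then $g_\varphi(t)=g(t)$ for all $t\in(0,T)$.*

### 1.2. What is new

We give a short, direct proof of the following statement, which contains Theorem A.

**Theorem B.** *Let $M$ be a complex manifold and $E\subsetneq M$ a closed analytic subset. Let $\omega_1(t)$ and $\omega_2(t)$, $0<t<T$, be Kähler–Ricci flows on $M$. Assume that:*

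- *(a) for each $t$, both metrics are complete and have Ricci curvature bounded below, by a constant that may depend on $t$;*
- *(b) $|R(\omega_1(t))-R(\omega_2(t))|\le K/t$ on $M\times(0,T)$ for some constant $K$;*
- *(c) $\omega_2(t)-\omega_1(t)\to0$ on $M\setminus E$, in the sense of currents, as $t\to0^+$.*

*Then $\omega_1(t)=\omega_2(t)$ for all $t\in(0,T)$.*

**Corollary C.** *In the setting of §1.1, let $\tilde g(t)$, $0<t<T$, be any complete Kähler–Ricci flow on $(M,J)$ satisfying conditions 1 and 2 of Theorem A. Then $\tilde g(t)=g(t)$ for all $t\in(0,T)$. In particular, Theorem A holds.*

*Proof, given Theorem B.* The metric $g$ is complete and its curvature decays at infinity, so $A'=\sup_M|\operatorname{Ric}(g)|_g$ is finite. Hence $g(t)=t\Phi_t^*g$ is complete and $|\operatorname{Ric}(g(t))|_{g(t)}\le A'/t$. Together with condition 2, this gives (a) and (b) for the flows $g(t)$ and $\tilde g(t)$. Both flows converge locally smoothly to $\pi^*g_0$ outside $E=\pi^{-1}(o)$, which gives (c). ∎

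Thus conditions 3 and 4, and the existence of a global potential $\varphi$, can all be deleted from Theorem A. Chen asks in [Ch, §7] whether the Killing condition is automatic, and when a global potential exists. Corollary C shows that both are automatic under the Ricci bound in condition 2.

### 1.3. Previous work and credit

To my knowledge, the only earlier proof of Theorem A is Chen's. It uses forward and backward uniqueness for Ricci flow, Perelman's pseudolocality theorem, Gaussian decay estimates at infinity, elliptic estimates near $E$, and a weighted energy. Section 4 compares the two proofs.

Other results on singular initial data have different hypotheses. Uniqueness among asymptotically conical gradient Kähler–Ricci expanders is proved in [CDS]. Flower, Lee and Schulze [FLS] prove uniqueness for Ricci flows with $|\operatorname{Rm}|\le A/t$ from singular initial data, assuming nonnegative sectional curvature in the noncompact case. In the other direction, a Ricci flow out of a Kähler cone need not be Kähler [BCC], and a Ricci flow out of a Riemannian cone need not be self-similar [DOS].

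For smooth initial metrics, the potential equation is a standard route to uniqueness of noncompact Kähler–Ricci flows; see Fan [F] and Chau, Li and Tam [CLT]. The work closest in method to this paper is that of Huang and Peng [HP]. They treat smooth initial metrics controlled by a complete reference metric, with no curvature assumption on the flows. They also use the time integral of a logarithmic volume ratio as the potential, and they control its second time derivative by scalar curvature. Their theorem requires smoothness up to $t=0$ on all of $M$, so it does not cover Theorem A.

The lemma in Section 2 is a form of the $C^0$ estimate of Cheng and Yau [CY]. Step 2 of our proof follows the idea of comparing an evolution equation with its backward Euler scheme, familiar from nonlinear semigroup theory [CL].

The main observation of this paper is that the single bound (b) deals with both difficulties of the problem: the singular set $E$, and the lack of control at spatial infinity.

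## 2. Tools

We use two classical facts. Their short proofs are recalled in the appendix.

**Removable singularities.** *Let $U\subset\mathbb C^n$ be open and let $E\subset U$ be a closed, nowhere dense analytic subset. A real function that is continuous on $U$ and harmonic on $U\setminus E$ is harmonic, and hence smooth, on $U$.*

**The Omori–Yau maximum principle** [O, Y]. *Let $v$ be a smooth function, bounded below, on a complete Riemannian manifold with Ricci curvature bounded below. Then there are points $x_k$ such that*
$$v(x_k)\to\inf v,\qquad|\nabla v|(x_k)\to0,\qquad\liminf_{k\to\infty}\Delta v(x_k)\ge0.$$

The following lemma would be obvious if $w$ attained its maximum. It requires no boundedness or growth assumption on $w$.

**Lemma.** *Let $(M,\alpha)$ be a complete Kähler manifold with Ricci curvature bounded below. Let $w$ be a smooth real function with $\alpha+i\partial\bar\partial w>0$. Suppose that*
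$$w\le c+\tau\log\frac{(\alpha+i\partial\bar\partial w)^n}{\alpha^n}\quad\text{on }M$$
*for constants $c\in\mathbb R$ and $\tau>0$. Then $w\le c$ on $M$.*

*Proof.* Write $\Delta v=\operatorname{tr}_\alpha(i\partial\bar\partial v)$ and $|\partial v|^2=\operatorname{tr}_\alpha(i\partial v\wedge\bar\partial v)$. These are one half of the Riemannian Laplacian and of $|\nabla v|^2$, respectively.

Define $v>0$ by $w=c-2n\tau\log v$. The hypothesis and the arithmetic–geometric mean inequality give
$$v^{-2}\le\left(\frac{(\alpha+i\partial\bar\partial w)^n}{\alpha^n}\right)^{1/n}\le1+\frac{\Delta w}{n}=1+2\tau\,\frac{|\partial v|^2-v\Delta v}{v^2}.$$
That is,
$$1\le v^2+2\tau\left(|\partial v|^2-v\Delta v\right).$$
Evaluating along an Omori–Yau sequence for $v$ gives $1\le(\inf v)^2$. Hence $v\ge1$, and so $w\le c$. ∎

## 3. Proof of Theorem B

Put
$$\eta=\omega_2-\omega_1,\qquad F=\log\frac{\omega_2^n}{\omega_1^n}.$$
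Both are smooth on $M\times(0,T)$. The flow equations give
$$\partial_t\eta=i\partial\bar\partial F,\qquad\partial_tF=R(\omega_1)-R(\omega_2).$$
Integrating the second identity and using (b), we obtain
$$|F(x,s)-F(x,t)|\le K\log\frac ts\qquad(x\in M,\ 0<s\le t<T).\tag{1}$$

### Step 1. A global potential

Fix $t\in(0,T)$. The function $s\mapsto\log(t/s)$ is integrable on $(0,t)$. So by (1), the integral
$$u(x,t)=\int_0^tF(x,s)\,ds$$
converges locally uniformly in $x$ on all of $M$, including along $E$. In particular, $u(\cdot,t)$ is continuous. We claim that it is smooth and that
$$\omega_2(t)=\omega_1(t)+i\partial\bar\partial u(\cdot,t)\quad\text{on }M.\tag{2}$$

For $0<\varepsilon<t$ we have
$$\eta(t)-\eta(\varepsilon)=i\partial\bar\partial\int_\varepsilon^tF(\cdot,s)\,ds.$$
Letting $\varepsilon\to0$ and using (c), we see that (2) holds on $M\setminus E$ in the sense of currents.

On a coordinate ball $B\subset M$, write the closed real $(1,1)$-form $\eta(t)$ as $i\partial\bar\partial\phi$, with $\phi$ smooth and real. Then $u(\cdot,t)-\phi$ is continuous on $B$ and is annihilated by $i\partial\bar\partial$ on $B\setminus E$. By Weyl's lemma it is harmonic on $B\setminus E$ for the Euclidean metric. By the removable singularity theorem it is smooth on $B$. Thus $u(\cdot,t)$ is smooth on $M$, and (2) holds everywhere because $M\setminus E$ is dense.

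### Step 2. The potential vanishes

Set $u(\cdot,0)=0$ and $m(t)=\sup_Mu(\cdot,t)\in(-\infty,+\infty]$. Let $0<t<T$ and $0\le\theta<1$. With the convention $0\log0=0$, the inequality $\log\theta\le\theta-1$ gives
$$\int_{\theta t}^t\log\frac ts\,ds=(1-\theta+\theta\log\theta)\,t\le(1-\theta)^2t.$$
So integrating (1) over $s\in(\theta t,t)$ yields
$$u(\cdot,t)\le m(\theta t)+K(1-\theta)^2t+(1-\theta)\,t\,F(\cdot,t).$$
By (2),
$$F(\cdot,t)=\log\frac{(\omega_1(t)+i\partial\bar\partial u(\cdot,t))^n}{\omega_1(t)^n}.$$
If $m(\theta t)$ is finite, then by (a) the Lemma applies with $\alpha=\omega_1(t)$, $w=u(\cdot,t)$ and $\tau=(1-\theta)t$. It gives
$$m(t)\le m(\theta t)+K(1-\theta)^2t.\tag{3}$$

First take $\theta=0$, which is allowed since $m(0)=0$. This shows that $m(t)\le Kt$ for every $t$. Hence
$$S=\sup_{0<t<T}\frac{m(t)}t$$
is finite, and (3) holds for every $\theta\in[0,1)$.

Now divide (3) by $t$ and take the supremum over $t$. We get
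$$S\le\theta S+K(1-\theta)^2,\qquad\text{that is,}\qquad S\le K(1-\theta).$$
Letting $\theta\to1$ gives $S\le0$, so $u\le0$.

The hypotheses are symmetric in the two flows, and exchanging them replaces $u$ by $-u$. Therefore $u=0$, and (2) gives $\omega_1=\omega_2$. ∎

## 4. Comparison with the original proof

| Task | In [Ch] | Here |
|---|---|---|
| Reduce to a scalar equation | A global potential is assumed. The Killing condition is propagated by the uniqueness theorems of Chen–Zhu and Kotschwar. The potential is averaged over a torus and normalized by a Liouville argument (§4). | Integrate $F$ in time and remove the singularity along $E$ (Step 1). |
| Control the potential at infinity | Pseudolocality, decay of all curvature derivatives, Taylor expansions to all orders, and Gaussian barriers (§§3, 5). | Inequality (3) with $\theta=0$. |
| Control the potential near $E$ | Soliton identities and a chain of estimates for the normalized flow (§§2, 6.1). | The same inequality. |
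| Show that the potential vanishes | A weighted $L^{2k}$ energy, followed by a maximum principle (§6.2). | Inequality (3) with $\theta\to1$. |

The proof here uses no lemma from [Ch], and no fact about Ricci flow beyond its defining equation. The theorem of [CDS] enters only to define the cone and the map $\pi$ that appear in the statement of Theorem A.

## Appendix. Proofs of the two classical facts

**Removable singularities.** Let $h$ be the given function. Around a point of $E$, choose a ball $B\Subset U$ and a holomorphic function $\zeta\not\equiv0$ on a slightly larger ball, such that $\zeta$ vanishes on $E$ and $|\zeta|\le1$. Let $H$ be the harmonic function on $B$ with the same boundary values as $h$.

For $\varepsilon>0$, each of the functions $\pm(h-H)+\varepsilon\log|\zeta|$ is harmonic on $B\setminus\{\zeta=0\}$, tends to $-\infty$ at the zeros of $\zeta$, and is at most $0$ on $\partial B$. By the maximum principle, both are at most $0$. Letting $\varepsilon\to0$ gives $h=H$ on a dense subset of $B$, and hence on $B$. ∎

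**The Omori–Yau principle.** If $v$ attains its infimum, take a constant sequence. Otherwise fix a point $p$, and let $x_k$ minimize $v+d(p,\cdot)/k$; a minimizer exists by completeness. For every $y$ we have $v(x_k)\le v(y)+d(p,y)/k$, so $v(x_k)\to\inf v$. Since the infimum is not attained, $d(p,x_k)\ge2$ for large $k$.

Let $q_k$ be the point at distance $1$ from $p$ on a minimizing geodesic from $p$ to $x_k$. Then $d_k=d(q_k,\cdot)$ is smooth near $x_k$, and by the triangle inequality $x_k$ also minimizes $v+d_k/k$. (This is Calabi's trick.) Hence
$$|\nabla v|(x_k)=\frac1k,\qquad\Delta v(x_k)\ge-\frac1k\,\Delta d_k(x_k).$$
Since $d_k(x_k)\ge1$, the Laplacian comparison theorem bounds $\Delta d_k(x_k)$ from above independently of $k$. ∎

## References

[BCC] R. H. Bamler, E. Chen and R. J. Conlon, *A non-Kähler expanding Ricci soliton with a Kähler tangent cone at infinity*, arXiv:2603.25082.

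[CLT] A. Chau, K.-F. Li and L.-F. Tam, *Longtime existence of the Kähler–Ricci flow on $\mathbb C^n$*, Trans. Amer. Math. Soc. 369 (2017); arXiv:1409.1906.

[Ch] L. Chen, *Uniqueness of asymptotically conical Kähler–Ricci flow*, arXiv:2505.00167.

[CY] S.-Y. Cheng and S.-T. Yau, *On the existence of a complete Kähler metric on non-compact complex manifolds and the regularity of Fefferman's equation*, Comm. Pure Appl. Math. 33 (1980), 507–544.

[CDS] R. J. Conlon, A. Deruelle and S. Sun, *Classification results for expanding and shrinking gradient Kähler–Ricci solitons*, Geom. Topol. 28 (2024), 267–351.

[CL] M. G. Crandall and T. M. Liggett, *Generation of semi-groups of nonlinear transformations on general Banach spaces*, Amer. J. Math. 93 (1971), 265–298.

[DOS] A. Deruelle, T. Ozuch and F. Schulze, *Non self-similar solutions to the Ricci flow coming out of metric cones*, arXiv:2611.16976.

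[F] X.-Q. Fan, *A uniqueness result of Kähler Ricci flow with an application*, Proc. Amer. Math. Soc. 135 (2007), 289–298.

[FLS] L. Flower, M.-C. Lee and F. Schulze, *Uniqueness of Ricci flows from singular initial data*, arXiv:2611.06814.

[HP] S. Huang and Z. Peng, *Strong uniqueness for instantaneously complete Chern–Ricci flow*, arXiv:2610.08233.

[O] H. Omori, *Isometric immersions of Riemannian manifolds*, J. Math. Soc. Japan 19 (1967), 205–214.

[Y] S.-T. Yau, *Harmonic functions on complete Riemannian manifolds*, Comm. Pure Appl. Math. 28 (1975), 201–228.
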